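# Super congruences and common zeros of Bernoulli and Euler polynomials modulo $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>3$ be a prime, and let $\langle a\rangle_p$ be the least nonnegative residue of a $p$-adic integer $a$. Extending four congruences of Rodriguez-Villegas and Mortenson, Z.H. Sun showed that
$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\equiv(-1)^{\langle a\rangle_p}\pmod{p^2}.$$
We bound, for each individual prime, how often the modulus can be raised. The $a$ for which the congruence holds modulo $p^{r+2}$ occupy a proportion at most $5(r+1)p^{-r/(2r+1)}$ of the classes modulo $p^2$. If $p^{1/3+\varepsilon}\le q<p$, then it fails modulo $p^3$ for all but $O(q^{1-\eta})$ of the parameters $a=-j/q$, $0<j<q$, where $\eta=\eta(\varepsilon)>0$. The proofs use a form of Stepanov's method for difference equations. It shows that $r$ harmonic sums take prescribed values modulo $p$ at only $O(p^{(r+1)/(2r+1)})$ arguments.

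## 1. Introduction

Throughout, $p>3$ is a prime and $\mathbb Z_p$ is the ring of $p$-adic integers. For $a\in\mathbb Z_p$ we write $a=\langle a\rangle_p+pt$ with $0\le\langle a\rangle_p<p$. Put
$$S(a)=\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k,\qquad U(a)=\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\frac{2a+1}{2k+1}.$$
The congruence
$$S(a)\equiv(-1)^{\langle a\rangle_p}\pmod{p^2}\tag{1.1}$$
was conjectured by Rodriguez-Villegas [RV] for $a=-\frac12,-\frac13,-\frac14,-\frac16$. Mortenson [M1, M2] proved these four cases, and Z.H. Sun [S1] proved it for arbitrary $a$.

Let $B_n(x)$ and $E_n(x)$ be the Bernoulli and Euler polynomials. They satisfy
$$B_n(x+1)-B_n(x)=nx^{n-1},\qquad E_n(x+1)+E_n(x)=2x^n.\tag{1.2}$$
In [S2, Theorems 2.1 and 3.1] Sun found the next term of (1.1) and of its analogue for $U$:
$$S(a)\equiv(-1)^{\langle a\rangle_p}+p^2t(t+1)E_{p-3}(-a)\pmod{p^3}\quad\text{if }p\nmid a,\tag{1.3}$$
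$$U(a)\equiv1+2t+p^2t(t+1)B_{p-2}(-a)\pmod{p^3}\quad\text{if }p\nmid a(2a+1).\tag{1.4}$$

These formulas leave open how often the new terms vanish, that is, how often $p^2$ is not the exact modulus. One may fix $a$ and vary $p$. Questions of that kind have only just become accessible: Matsusaka [Ma] proved that one of $B_{p-3}$, $B_{p-5}$ is nonzero modulo $p$ for infinitely many $p$, and Bachmann [B] proved this for $B_{p-3}$. Their arguments compare many primes and say nothing about a given one.

Here we fix $p$ and vary $a$. By Garaev, Luca and Shparlinski [GLS], a harmonic sum $\sum_{i\le n}i^{-k}$ takes a given value modulo $p$ for $O(p^{2/3})$ arguments $n<p$; see also [Sa]. That argument counts the gaps between consecutive solutions. It shows that (1.1) holds modulo $p^3$ for a proportion $O(p^{-1/3})$ of all $a$, and the exponent does not improve for higher moduli. For the parameters $-j/q$, which generalize those of Rodriguez-Villegas, it needs $q>p^{1/2}$.

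We go beyond both limits. Section 2 constructs a nonzero determinant. In Section 3 we use it to show that $r$ harmonic sums take prescribed values at only $O(p^{(r+1)/(2r+1)})$ arguments. In Section 4 we deduce that for $1\le r\le p-2$ the solutions of
$$S(a)\equiv(-1)^{\langle a\rangle_p}\pmod{p^{r+2}}\tag{1.5}$$
occupy a proportion at most $5(r+1)p^{-r/(2r+1)}$ of the classes modulo $p^2$. In Section 5 we prove, for $q<p$ and every $r\ge1$, that
$$\#\Big\{0<j<q:\ S\big(-\tfrac jq\big)\equiv(-1)^{\langle -j/q\rangle_p}\ (\mathrm{mod}\ p^3)\Big\}\ll_r q^{1-\frac1{r+2}}\Big(\frac pq\Big)^{\frac1{2r+1}}.\tag{1.6}$$
For large $r$ this saves a power of $q$ as soon as $q\ge p^{1/3+\varepsilon}$.

These results fall short of the main question. They do not decide, for a fixed parameter such as $a=-\frac14$, whether (1.1) fails modulo $p^3$ for infinitely many $p$. They also leave the exponent $2/3$ unchanged for a single sum on a full interval.

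The use of an auxiliary polynomial with many zeros is Stepanov's method; see [HK]. The exponent $(r+1)/(2r+1)$ is the one obtained by Vyugin and Shkredov [VS] for intersections of shifted multiplicative subgroups. We use shifts where those papers use derivatives. The comparison of coefficients in Lemma 2.2 adapts a standard argument of difference algebra [K] to characteristic $p$.

## 2. A determinant for the recurrences $T_i(y)=\xi_iT_i(y-1)+g_i(y)$

Let $K=\mathbb F_p(y)$. Fix $\xi_1,\dots,\xi_r\in\mathbb F_p^\times$ and $g_1,\dots,g_r\in K$. Let $G\in\mathbb F_p[y]$ have degree $\kappa\ge1$, and assume that each $Gg_i$ is a polynomial of degree at most $\kappa$.

Let $1\le D\le p$. We call the system *$D$-independent* if $f\in K$ has at least $D$ distinct poles whenever
$$f(y)-\xi f(y-1)=\sum_{i:\ \xi_i=\xi}\lambda_ig_i(y)\tag{2.1}$$
with $\xi\in\mathbb F_p^\times$ and constants $\lambda_i\in\mathbb F_p$ that are not all zero.

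**Lemma 2.1.** *Let $P\subset\mathbb F_p$ be such that $b\pm i\notin P$ for $b\in P$ and $0<i<D$. Suppose that every possible right-hand side of (2.1) has a pole in $P$ and no pole in $\mathbb F_p\setminus P$. Then the system is $D$-independent.*

Proof. Let $b\in P$ be a pole of the right-hand side. Then $f$ has a pole at $b$ or at $b-1$. For $n\in\mathbb F_p\setminus P$, it has a pole at $n$ if and only if it has one at $n-1$. Hence $f$ has poles at all of $b,\dots,b+D-1$ or at all of $b-1,\dots,b-D$. $\square$

Set $x=(D/\kappa r)^{r/(2r+1)}$, and suppose for the rest of this section that $x\ge2$. Define
$$m=\lfloor x\rfloor,\qquad \Delta=\lceil r(m^{1/r}-1)\rceil,\qquad M=\binom{\Delta+r}r.$$
Since $M\ge(1+\Delta/r)^r$, we have
$$\max\big(2,\tfrac23x\big)\le m\le M,\qquad 1\le\Delta\le rm^{1/r},\qquad \kappa\Delta m^2\le D.\tag{2.2}$$

Fix $\mathbf c\in\mathbb F_p^r$. Define $\mathbf h_j=(h_{j,1},\dots,h_{j,r})\in K^r$ by
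$$\mathbf h_0=\mathbf c,\qquad h_{j+1,i}(y)=\xi_ih_{j,i}(y-1)+g_i(y).$$
Thus a solution of the recurrences that equals $\mathbf c$ at $y-j$ equals $\mathbf h_j(y)$ at $y$.

For $\mathbf v\in K^r$, let $[\mathbf v]\in K^M$ be the row of all monomials in $\mathbf v$ of total degree at most $\Delta$. Put
$$G_j(y)=\prod_{i=0}^{j-1}G(y-i),\qquad R_j=G_j^\Delta[\mathbf h_j].$$
By induction, $G_jh_{j,i}$ is a polynomial of degree at most $\kappa j$. So the entries of $R_j$ are polynomials of degree at most $\kappa\Delta j$.

**Lemma 2.2.** *If the system is $D$-independent, then $R_0,\dots,R_{m-1}$ are linearly independent over $K$.*

Proof. Suppose not. As $[\mathbf h_0]\ne0$, some $[\mathbf h_l]$ with $1\le l<m$ lies in the span of $[\mathbf h_0],\dots,[\mathbf h_{l-1}]$. Let $V$ be the $K$-space of polynomials $F\in K[X_1,\dots,X_r]$ of degree at most $\Delta$ that vanish at $\mathbf h_0,\dots,\mathbf h_{l-1}$. It is nonzero because $l<M$, and its elements also vanish at $\mathbf h_l$. Define
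$$(\sigma F)(y,X)=F\big(y+1,\ \xi_1X_1+g_1(y+1),\dots,\xi_rX_r+g_r(y+1)\big).$$
Then $(\sigma F)(y,\mathbf h_j(y))=F(y+1,\mathbf h_{j+1}(y+1))$, and so $\sigma V\subset V$.

Order the monomials by total degree and then lexicographically. Choose a monic $F=\sum_\nu f_\nu X^\nu\in V$ whose leading monomial $X^\mu$ is least possible. Clearly $|\mu|\ge1$. Writing $\xi^\mu=\prod_i\xi_i^{\mu_i}$, we see that $\sigma F$ has leading term $\xi^\mu X^\mu$. By minimality,
$$\sigma F=\xi^\mu F.\tag{2.3}$$
Minimality also shows that, in the matrix with rows $R_0,\dots,R_{l-1}$, the columns of the monomials below $X^\mu$ are independent. By Cramer's rule each $f_\nu$ is a quotient of two polynomials of degree at most
$$\kappa\Delta\,\frac{l(l-1)}2<D\le p.\tag{2.4}$$

Let $|\nu|=|\mu|$ and $f_\nu\ne0$. From (2.3) we get $\xi^\nu f_\nu(y+1)=\xi^\mu f_\nu(y)$. The sets of zeros and of poles of $f_\nu$ in $\overline{\mathbb F}_p$ are therefore stable under $y\mapsto y+1$. Each has fewer than $p$ elements, so both are empty. Hence $f_\nu$ is constant and $\xi^\nu=\xi^\mu$.

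Now choose $s$ with $\mu_s\ge1$, and put $\nu=\mu-\mathbf 1_s$, where $\mathbf 1_i$ is the $i$th unit vector. Comparing coefficients of $X^\nu$ in (2.3) and dividing by $\xi^\nu$ gives
$$f_\nu(y+1)+\sum_{i=1}^r\lambda_ig_i(y+1)=\xi_sf_\nu(y),\qquad \lambda_i=(\nu_i+1)f_{\nu+\mathbf 1_i}.$$
By the previous paragraph the $\lambda_i$ are constants, and $\lambda_i\ne0$ implies $\xi_i=\xi_s$. Moreover $\lambda_s=\mu_s\ne0$ in $\mathbb F_p$, since $\mu_s\le\Delta<p$. So $-f_\nu$ solves an equation of the form (2.1) and has at least $D$ poles. This contradicts (2.4). $\square$

**Lemma 2.3.** *If $s\ge1$ rows of a square matrix over $\mathbb F_p[y]$ become multiples of one vector at $y=n$, then its determinant is divisible by $(y-n)^{s-1}$.*

Proof. Row operations with constant coefficients make $s-1$ of the rows vanish at $n$. $\square$

## 3. Common solutions of $T_i(n)\equiv c_i\pmod p$

Let $\xi\in\mathbb F_p^\times$ and $k\ge1$. We say that $T:\{0,\dots,p-1\}\to\mathbb F_p$ has *type $(\xi,k)$* if
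$$T(n)=\xi T(n-1)+n^{-k}\qquad(1\le n\le p-1).$$
The harmonic sum $\sum_{i\le n}i^{-k}$ has type $(1,k)$. For $2\le k\le p-2$, (1.2) and Fermat's little theorem show that
$$\frac{(-1)^k}{k}B_{p-k}(-n)\ \text{ has type }(1,k),\qquad \frac{(-1)^k}2E_{p-1-k}(-n)\ \text{ has type }(-1,k).\tag{3.1}$$

**Theorem 3.1.** *Let $T_1,\dots,T_r$ have distinct types $(\xi_i,k_i)$, and let $k=\max k_i$. Let $I\subset\{0,\dots,p-1\}$ consist of $N\ge1$ consecutive integers. For any $c_1,\dots,c_r\in\mathbb F_p$,*
$$\#\{n\in I:\ T_1(n)=c_1,\dots,T_r(n)=c_r\}\le3\sqrt{kr}\;N^{\frac{r+1}{2r+1}}.$$

Proof. Call the set $Z$. In Section 2 take $g_i=y^{-k_i}$, $G=y^k$ and $D=N$. As the types are distinct, Lemma 2.1 with $P=\{0\}$ shows that the system is $D$-independent. It is enough to prove $|Z|\le3N/x$. This is trivial for $x<2$, so let $x\ge2$.

By Lemma 2.2 the rows $R_0,\dots,R_{m-1}$ have a nonzero $m\times m$ minor $\Phi(y)$, and $\deg\Phi\le k\Delta m(m-1)/2$. For $n\in I$, let $s(n)$ count the $j\in\{0,\dots,m-1\}$ with $n-j\in Z$. For each such $j$ the recurrences give $\mathbf h_j(n)=(T_1(n),\dots,T_r(n))$. No pole intervenes, since $n-j+1\ge1$. By Lemma 2.3, $\Phi$ vanishes at $n$ to order at least $s(n)-1$.

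For a given $j$, at most $j$ elements $z\in Z$ have $z+j\notin I$. Therefore
$$m|Z|-\frac{m(m-1)}2-N\le\sum_{n\in I}(s(n)-1)\le\frac{k\Delta m(m-1)}2.$$
Using (2.2) we obtain $m|Z|\le N+k\Delta m^2\le2N$, and so $|Z|\le2N/m\le3N/x$. $\square$

**Corollary 3.1.** *The polynomials $B_{p-2}(x)$ and $E_{p-3}(x)$ have at most $6p^{3/5}$ common zeros in $\mathbb F_p$.*

Proof. Take $k=r=2$ in Theorem 3.1 and use (3.1). $\square$

## 4. Congruences for $S(a)$ and $U(a)$ modulo higher powers of $p$

**Lemma 4.1.** *Let $(F,\xi)$ be $(S,-1)$ or $(U,1)$, and write $F(n+u)=\sum_kc_k(n)u^k$ for $0\le n<p$. Then $pc_k(n)\in\mathbb Z_p$ for every $k$. For $2\le k\le p-1$ we have $c_k(n)\in\mathbb Z_p$, and*
$$\frac{(-1)^kc_k(n)}{2(k-1)}\bmod p\quad\text{has type }(\xi,k).$$

Proof. All summands of $S$ and $U$ lie in $\mathbb Z_p[a]$, apart from the summand of $U$ with index $h=(p-1)/2$. The polynomial $(2a+1)\binom ah\binom{-1-a}h$ has degree $p$ and vanishes on every class modulo $p$. Hence $U(a)\in\frac cp(a^p-a)+\mathbb Z_p[a]$ for some $c\in\mathbb Z_p$. Since $p\mid\binom pk$ for $0<k<p$, the integrality statements follow.

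The identity [S2, (3.2)], with $b=0$ and $b=2$, reads
$$F(a)-\xi F(a-1)=2\binom{a-1}{p-1}\binom{-a-1}{p-1}=2\prod_{i=1}^{p-1}\Big(1-\frac{a^2}{i^2}\Big).$$
Modulo $p$ the right-hand side is the polynomial $2(1-a^{p-1})^2$. For $1\le n<p$ we have, in $\mathbb F_p[[u]]$,
$$\big(1-(n+u)^{p-1}\big)^2=\frac{(u-u^p)^2}{(n+u)^2}=\sum_{k=2}^{p-1}(-1)^k(k-1)\frac{u^k}{n^k}+O(u^p).$$
Comparing coefficients of $u^k$ completes the proof. $\square$

The next theorem applies to every conceivable right-hand side of bounded degree in $t$.

**Theorem 4.1.** *Let $F$ be $S$ or $U$, and let $d,r\ge1$ with $d+r<p$. Let $Q_0,\dots,Q_{p-1}\in\mathbb Q_p[t]$ have degree at most $d$. Then the $a\in\mathbb Z_p$ with*
$$F(a)\equiv Q_{\langle a\rangle_p}(t)\pmod{p^{d+r+1}}$$
*lie in at most*
$$3\sqrt{r(d+r)}\;p^{2-\frac r{2r+1}}+(d+r+1)p$$
*classes modulo $p^2$.*

Proof. Let $Z$ be the set of $n\in\{0,\dots,p-1\}$ such that $p\mid c_k(n)$ for all $d<k\le d+r$. By Lemma 4.1 and Theorem 3.1,
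$$|Z|\le3\sqrt{r(d+r)}\,p^{(r+1)/(2r+1)}.$$
Each $n\in Z$ accounts for at most $p$ classes modulo $p^2$.

For $n\notin Z$, consider $A(t)=F(n+pt)-Q_n(t)$. For $k>d$ its coefficient of $t^k$ is $p^kc_k(n)$. Hence the least valuation $v$ of a coefficient of $A$ satisfies $v\le d+r$. By Lemma 4.1 the coefficients with $k>d+r+1$ have valuation greater than $d+r$. So $p^{-v}A$ reduces modulo $p$ to a nonzero polynomial of degree at most $d+r+1$. Every solution of $A(t)\equiv0\pmod{p^{d+r+1}}$ reduces to one of its roots. Thus $n$ accounts for at most $d+r+1$ classes. $\square$

**Corollary 4.1.** *For $1\le r\le p-2$, the solutions of (1.5) occupy a proportion at most $5(r+1)p^{-r/(2r+1)}$ of the classes modulo $p^2$. The same bound holds for $U(a)\equiv1+2t\pmod{p^{r+2}}$. For $r=\lceil\log p\rceil$ the proportion is $O(p^{-1/2}\log p)$.*

Proof. Take $d=1$ in Theorem 4.1, with $Q_n=(-1)^n$ or $Q_n=1+2t$. $\square$

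**Corollary 4.2.** *The $a$ that satisfy both $S(a)\equiv(-1)^{\langle a\rangle_p}$ and $U(a)\equiv1+2t\pmod{p^3}$ lie in at most $6p^{8/5}+3p$ classes modulo $p^2$.*

Proof. By Lemma 4.1 and Theorem 3.1, there are at most $6p^{3/5}$ values of $n$ with $p\mid c_2(n)$ for both $S$ and $U$. Any other $n$ accounts for at most three classes, by the proof of Theorem 4.1 with $d=r=1$. $\square$

## 5. Congruences for $S(-j/q)$ and $U(-j/q)$ modulo $p^3$

Here there is only one sum, and its translates will serve as the $r$ functions.

**Lemma 5.1.** *Let $T$ have type $(\xi,k)$, and let $c\in\mathbb F_p$ and $D\ge1$. Let $0=e_0<e_1<\dots<e_r<p$ be integers with $e_s-e_{s-1}\ge D$ for all $s$ and $p-e_r\ge D$. Then*
$$\#\{0\le n<p-e_r:\ T(n+e_s)=c\text{ for }0\le s\le r\}\ll_{k,r}e_r\,D^{-\frac{r-1}{2r+1}}.$$

Proof. We may take $D$ to be an integer. Call the set $Z$, and let $I=\{0,\dots,p-1-e_r\}$. For $1\le s\le r$ put
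$$f_s(y)=\sum_{i=1}^{e_s}\frac{\xi^{e_s-i}}{(y+i)^k},\qquad g_s(y)=\frac1{(y+e_s)^k}-\frac{\xi^{e_s}}{y^k},\qquad c_s=(1-\xi^{e_s})c.$$
Then
$$f_s(y)=\xi f_s(y-1)+g_s(y).\tag{5.1}$$
The vector $\mathbf f=(f_1,\dots,f_r)$ has no pole in $I$, and $f_s(n)=T(n+e_s)-\xi^{e_s}T(n)$ for $n\in I$. So $\mathbf f(n)=\mathbf c=(c_1,\dots,c_r)$ for $n\in Z$.

Apply Section 2 with all $\xi_s=\xi$, with $G=\prod_{s=0}^r(y+e_s)^k$ and with $\kappa=k(r+1)$. The system is $D$-independent by Lemma 2.1, applied with $P=\{-e_0,\dots,-e_r\}$. If $x<2$, then $D$ is bounded in terms of $k$ and $r$, and it suffices to note that $f_1-c_1$ has at most $ke_1$ zeros. So let $x\ge2$.

We claim that $[\mathbf f]$ is not in the span of $[\mathbf h_0],\dots,[\mathbf h_{m-2}]$. There is a matrix $A$ over $K$ such that $[\xi\mathbf v+\mathbf g]=[\mathbf v]A$ for all $\mathbf v\in K^r$. Suppose that $[\mathbf f]=\sum_{j=0}^{m-2}a_j(y)[\mathbf h_j]$. Replacing $y$ by $y-1$, multiplying by $A$ and using (5.1), we get
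$$[\mathbf f]=\sum_{j=0}^{m-2}a_j(y-1)[\mathbf h_{j+1}].$$
Lemma 2.2 now forces $a_0=0$ and then, in turn, $a_j=0$ for every $j$. This is impossible, and the claim follows.

Let $H=\prod_{i=1}^{e_r}(y+i)^k$. By the claim, the polynomial rows $R_0,\dots,R_{m-2},H^\Delta[\mathbf f]$ have a nonzero $m\times m$ minor $\Phi$, and
$$\deg\Phi\le\tfrac12\kappa\Delta m^2+k\Delta e_r.$$
For $n\in I$, let $s(n)$ count the $j\in\{0,\dots,m-2\}$ with $n-j\in Z$. For each such $j$ we have $G_j(n)\ne0$, and (5.1) gives $\mathbf h_j(n)=\mathbf f(n)$. By Lemma 2.3, $\Phi$ vanishes at $n$ to order at least $s(n)$. Summing over $I$ as in Theorem 3.1 and using (2.2), we find
$$(m-1)|Z|\le\tfrac12m^2+\deg\Phi\le D+k\Delta e_r\le2k\Delta e_r.$$
Hence $|Z|\le4kr\,e_rm^{1/r-1}$. Since $m\gg_{k,r}D^{r/(2r+1)}$, the lemma follows. $\square$

**Theorem 5.1.** *Let $T$ have type $(\xi,k)$, let $c\in\mathbb F_p$, and let $1\le q<p$. For every $r\ge1$,*
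$$\#\{0\le j<q:\ T(\lfloor jp/q\rfloor)=c\}\ll_{k,r}q^{1-\frac1{r+2}}\Big(\frac pq\Big)^{\frac1{2r+1}}.$$
*In particular, for each $\varepsilon>0$ there is $\eta=\eta(\varepsilon)>0$ such that this number is $O_{k,\varepsilon}(q^{1-\eta})$ when $q\ge p^{1/3+\varepsilon}$.*

Proof. Let $j_1<\dots<j_N$ be the solutions, and write $n_i=\lfloor j_ip/q\rfloor$. We may assume $N\ge4r$. Put
$$D=\lfloor p/q\rfloor,\qquad L=\lceil2rq/N\rceil\le3rq/N.$$
Since $\sum_{i\le N-r}(j_{i+r}-j_i)\le rq$, at least $N-r-N/2\ge N/4$ indices $i$ satisfy $j_{i+r}-j_i\le L$.

To each of these indices attach the pattern $e_s=n_{i+s}-n_i$, $0\le s\le r$. For $s\ge1$, the number $e_s$ equals $\lfloor lp/q\rfloor$ or $\lfloor lp/q\rfloor+1$ with $1\le l\le L$. So at most $(2L)^r$ patterns occur. Each of them satisfies
$$e_s-e_{s-1}\ge D,\qquad p-e_r\ge D,\qquad e_r\le3LD.$$
Applying Lemma 5.1 to every pattern gives
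$$N\ll_{k,r}L^{r+1}D^{\frac{r+2}{2r+1}}\ll_r\Big(\frac qN\Big)^{r+1}\Big(\frac pq\Big)^{\frac{r+2}{2r+1}},$$
which is the first assertion.

If $q\ge p^{1/3+\varepsilon}$, then $p/q\le q^\theta$ with $\theta=\theta(\varepsilon)<2$. Choose $r$ with $\theta(r+2)<2r+1$, and take $\eta=\frac1{r+2}-\frac\theta{2r+1}$. $\square$

**Theorem 5.2.** *The bound (1.6) holds for all $2\le q<p$ and $r\ge1$. If $q\ge p^{1/3+\varepsilon}$, then all but $O_\varepsilon(q^{1-\eta})$ of the numbers $a=-j/q$, $0<j<q$, satisfy*
$$S(a)\not\equiv(-1)^{\langle a\rangle_p}\pmod{p^3}\qquad\text{and}\qquad U(a)\not\equiv1+2t\pmod{p^3}.$$

Proof. Let $a=-j/q$ and $n=\langle a\rangle_p$. Then $qn+j=ip$ with $0<i<q$. Hence $n=\lfloor ip/q\rfloor$ and $t=-i/q$, and distinct $j$ give distinct $i$. As $q<p$, we have $p\nmid a\,t(t+1)$.

By (1.3), the congruence (1.1) holds modulo $p^3$ exactly when $E_{p-3}(-n)\equiv0\pmod p$. Likewise, if $2j\ne q$, then (1.4) shows that $U(a)\equiv1+2t\pmod{p^3}$ exactly when $B_{p-2}(-n)\equiv0\pmod p$. Now apply (3.1) and Theorem 5.1 with $k=2$. $\square$

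For $a=-\frac12$ and $a=-\frac14$, the last term of (1.3) is a multiple of a generalized Bernoulli number of conductor $4$ and $8$, respectively. Theorem 5.1 also reaches the corresponding numbers of large $2$-power conductor. For a primitive character $\chi$ of conductor $f$, recall that $B_{n,\chi}=f^{n-1}\sum_{j=1}^f\chi(j)B_n(j/f)$.

**Corollary 5.1.** *Let $k\ge2$ and $\varepsilon>0$, and let $p$ be large in terms of $k$ and $\varepsilon$. Let $\chi$ be a primitive character whose conductor $f$ is a power of $2$ with $p^{1/3+\varepsilon}\le f<2p$, and suppose that $\chi(-1)=(-1)^{k-1}$. Then $B_{p-k,\chi}$ is not divisible by $p$.*

Proof. Put $n=p-k$ and $q=f/2$. We use the relations
$$\chi(j+q)=-\chi(j),\qquad B_n(x+\tfrac12)-B_n(x)=n2^{-n}E_{n-1}(2x),\qquad E_{n-1}(1-x)=(-1)^{n-1}E_{n-1}(x).$$
They give
$$B_{n,\chi}=-nq^{n-1}\sum_{\substack{0<j<q/2\\ j\text{ odd}}}\chi(j)E_{n-1}\Big(\frac jq\Big).$$
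The $f/8$ values $\chi(j)$ in this sum are $(f/4)$th roots of unity and are distinct up to sign. So they form a $\mathbb Z$-basis of $\mathbb Z[\chi]$. If $p$ divided $B_{n,\chi}$, then $E_{p-1-k}(j/q)$ would vanish modulo $p$ for $q/4$ values of $j$. As in the proof of Theorem 5.2, this contradicts (3.1) and Theorem 5.1, applied with $\varepsilon/2$, once $p$ is large. $\square$

## References

[B] H. Bachmann, *There are infinitely many non-Wolstenholme and non-Wieferich primes*, arXiv:2612.09531, 2026.

[GLS] M.Z. Garaev, F. Luca and I.E. Shparlinski, *Distribution of harmonic sums and Bernoulli polynomials modulo a prime*, Math. Z. **253** (2006), 855–865.

[HK] D.R. Heath-Brown and S.V. Konyagin, *New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum*, Quart. J. Math. **51** (2000), 221–235.

[K] M. Karr, *Summation in finite terms*, J. ACM **28** (1981), 305–350.

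[Ma] T. Matsusaka, *One of the numbers $Z_{\mathcal A}(3)$ and $Z_{\mathcal A}(5)$ is non-zero*, arXiv:2611.36287, 2026.

[M1] E. Mortenson, *A supercongruence conjecture of Rodriguez-Villegas for a certain truncated hypergeometric function*, J. Number Theory **99** (2003), 139–147.

[M2] E. Mortenson, *Supercongruences between truncated ${}_2F_1$ hypergeometric functions and their Gaussian analogs*, Trans. Amer. Math. Soc. **355** (2003), 987–1007.

[RV] F. Rodriguez-Villegas, *Hypergeometric families of Calabi–Yau manifolds*, in: Calabi–Yau Varieties and Mirror Symmetry, Fields Inst. Commun. **38**, Amer. Math. Soc., 2003, 223–231.

[Sa] C. Sanna, *On the $p$-adic valuation of harmonic numbers*, J. Number Theory **166** (2016), 41–46.

[S1] Z.H. Sun, *Generalized Legendre polynomials and related supercongruences*, J. Number Theory **143** (2014), 293–319.

[S2] Z.H. Sun, *Super congruences involving Bernoulli and Euler polynomials*, arXiv preprint, July 2014.

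[VS] I.V. Vyugin and I.D. Shkredov, *On additive shifts of multiplicative subgroups*, Sb. Math. **203** (2012), 844–863.
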